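# Superposition of Singularity Patterns in Discrete Soliton Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singularity patterns of the discrete KdV, potential mKdV and mKdV equations are analysed for arbitrary solutions, with no restriction on orders or cancellations. The order of vanishing of the τ function is always a sum of mutually compatible elementary patterns, each given explicitly by two walks with steps ±1. Every elementary pattern is realized by a solution.

## 1. Introduction

Singularity confinement [1] is usually tested by placing one variable within $\varepsilon$ of a critical value and keeping the others generic. Ramani, Grammaticos and Satsuma [2] used the resulting pattern to find τ functions for discrete Painlevé equations. Maruno, Kajiwara, Nakao and Oikawa [3] carried this idea over to lattice equations. They assumed that the simplest pattern comes from an isolated zero of a τ function, and read off the bilinear form.

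A lattice equation has many other patterns, because critical values can occur together and with different orders. The coprimeness theorem of [4] and the degree calculations of [5] concern singularities of codimension one. Degenerate zero sets are known from the block structure of Padé and rational interpolation tables [6, 7, 8], which does not describe orders. Singular edge configurations for the equations of type Q were studied in [9].

The closest work is that of Um, Ramani, Grammaticos, Willox and Satsuma [10], continued in [11, 12]. By iterating chosen initial data, they found confined rhombi, diagonal lines of poles, and strips called *taishi*, together with many interactions. To our knowledge no description of all patterns has been proved.

In this article we prove that **every** solution of the discrete KdV equation has a τ function with
$$\operatorname{ord}\tau(n_1,n_2)=\sum_X\max\left(0,\left\lceil\frac{a_X(n_1)+b_X(n_2)}2\right\rceil\right).$$
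Here $a_X,b_X$ are walks with steps ±1, and any two terms are either ordered or separated in a precise sense. We obtain the corresponding formulas for both mKdV equations of [3], and show that every pair of walks occurs. The pattern used in [3] is the single term with $a+b=1-|n_1|-|n_2|$.

The proof uses the tree of lattices over a valued field [13], and is modelled on Langton's elementary modifications of vector bundles [14]. No result of either work is needed.

## 2. Discrete Potential KdV Equation

Let $K$ be a field with a discrete valuation $\operatorname{ord}$, valuation ring $O$, uniformizer $\varepsilon$ and residue field $k$. The usual singularity analysis has $K=\mathbb C((\varepsilon))$; $p$-adic fields are also allowed.

Let $\Omega$ be $\mathbb Z^2$ or $\mathbb Z^2\times\{0,1\}$. For functions on $\Omega$ we write $f_i(n)=f(n+e_i)$ and $\Delta_if=f_i-f$, and we put $N=\sum n_i$. All our equations will be reduced to
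$$(x_{ij}-x)(x_i-x_j)=c_i-c_j\qquad(i\ne j),\tag{1}$$
where the constants $c_i$ lie in $O$ and their differences are units.

A *height* is a function $s:\Omega\to\mathbb Z$ with $\Delta_is=\pm1$ and $\Delta_i\Delta_js=0$ for $i\ne j$. On $\mathbb Z^2$ this means $s=a(n_1)+b(n_2)$ for two walks with steps ±1. Its *block* is the set $\{s>0\}$. Two heights are *compatible* if one of
$$s\le s',\qquad s'\le s,\qquad s+s'<0$$
holds on all of $\Omega$. Put
$$\varphi(s)=\max(0,\lceil s/2\rceil),\qquad\chi(s)=\varphi(s)-\varphi(s-1).$$
Thus $\chi$ is the indicator of the positive odd integers.

Let $\sigma$ be the mean of $s$ over the corners of a face. One diagonal of the face carries the values $\sigma,\sigma$, and the other carries $\sigma\pm1$. Checking the two cases gives
$$\Delta_i\Delta_j\varphi(s)=\mathbf 1\{s_i\ge0,\ s_j\ge0\}-\chi(s_i)-\chi(s_j)=-(-1)^s\,\mathbf 1\{\sigma\ge0\}.\tag{2}$$

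**The linear problem.** Let $x:\Omega\to K$ solve (1), and put $\lambda=z^2$. We use the standard Lax pair (see [15])
$$\xi_i=\eta+x_i\xi,\qquad\eta_i=(\lambda-c_i)\xi-x\xi_i,\qquad\xi(0)=1,\quad\eta(0)=z.$$
Its compatibility condition is (1), so it defines $\xi,\eta:\Omega\to K(z)$. By induction in both directions, $\xi$ and $\eta$ have leading terms $z^N$ and $z^{N+1}$ at infinity. Moreover
$$\xi_i-\xi_j=(x_i-x_j)\xi,\qquad\xi_{ij}=(x_{ij}-x)\xi_i+(\lambda-c_i)\xi,\tag{3}$$
and the second relation also holds for $j=i$.

Put $M(n)=K[\lambda]\xi+K[\lambda]\eta$. Its elements of degree at most $d\ge N$ form a space $H_d(n)$ of dimension $d-N+1$. The module $M(n+e_i)$ is generated by $\xi_i$ and $(\lambda-c_i)\xi$. It is therefore the kernel on $M(n)$ of
$$\ell(A\xi+B\xi_i)=A(c_i),\qquad A,B\in K[\lambda].\tag{4}$$

Extend $\operatorname{ord}$ to $K(\lambda)$ by letting the order of a polynomial be the least order of its coefficients. Let $R$ be the valuation ring, whose residue field is $k(\lambda)$. We regard $K(z)$ as a plane over $K(\lambda)$, with $\det(1,z)=1$.

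Each step multiplies $\det(\xi,\eta)$ by $-(\lambda-c_i)$, which is a unit of $R$. Hence
$$\operatorname{ord}\det(\xi,\xi_i)=0,\qquad\operatorname{ord}\det(\xi_i,\xi_j)=\operatorname{ord}(x_i-x_j).\tag{5}$$

**Cells.** Let $X_0=R+Rz$. Write a nonzero $\omega\in K(z)$ as $\varepsilon^{\rho(\omega)}\omega^\circ$ with $\omega^\circ\in X_0\setminus\varepsilon X_0$. For $r\ge1$ we call
$$X=R\omega^\circ+\varepsilon^rX_0$$
a *cell* of depth $r$, and we say that $\omega$ *belongs* to it. Its *parent* is $X^+=X+\varepsilon^{r-1}X_0$. The cells form a tree with root $X_0$. Both $X^+/X$ and $X/\varepsilon X^+$ are lines over $k(\lambda)$.

Complete $\omega^\circ$ to an $R$-basis $(\omega^\circ,\zeta)$ of $X_0$. A vector $\omega'$ with $\omega'^\circ=A\omega^\circ+B\zeta$ belongs to $X$ exactly when $\operatorname{ord}B\ge r$. This is equivalent to $K\omega'\cap X^+\subset X$. For independent vectors it follows that
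$$\operatorname{ord}\det(\omega,\omega')=\rho(\omega)+\rho(\omega')+\#\{\text{cells to which both belong}\}.\tag{6}$$

For a finite-dimensional $K$-space $H\subset K(z)$, define
$$p(H)=\dim_k\frac{H\cap X}{H\cap\varepsilon X^+},\qquad q(H)=\dim_k\frac{H\cap X^+}{H\cap X}.$$
After clearing denominators by a unit of $R$, we see that $H\cap X^+$ is a free $O$-module of rank $\dim H$. Thus $p+q=\dim H$. Both $p$ and $q$ are nondecreasing in $H$.

**The height of a cell.** Fix $X$ and $n$. For $d=N,N+1,\dots$, record the letter $p$ or $q$ according to which of the two numbers increases on passing to $H_d(n)$, starting from the zero space.

Both letters occur, since any vector can be moved into $M(n)$ by a unit of $R$. Also $\lambda H_d\subset H_{d+2}$, and a nonzero finite-dimensional $k$-subspace of a $k(\lambda)$-line is not stable under $\lambda$. So once a letter has occurred, it occurs in every later pair of consecutive positions. The word is therefore
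$$p^t\,qpqp\cdots\qquad\text{or}\qquad q^t\,pqpq\cdots,\qquad t\ge1.$$
Define $s_X(n)=t-1$ in the first case and $s_X(n)=-t$ in the second. This number has three properties.

* **(A)** For large $d$, the value of $p-q$ on $H_d(n)$ alternates between $s_X(n)$ and $s_X(n)+1$.
* **(B)** We have $s_X(n)\ge0$ exactly when $\xi(n)$ belongs to $X$.
* **(C)** If $(\xi(n),\zeta)$ is an $R$-basis of $X_0$ for some $\zeta\in H_{N+1}(n)$, then $s_X(n)\le0$ for all $X$.

The first two are read off from the word. For (C), suppose that $\xi(n)$ belongs to a cell $X$ of depth $r$. Then $\varepsilon^{r-1}\zeta\in X^+\setminus X$, so the second letter is $q$. In particular $s_X(0)\le0$ for all $X$.

We now show that $s_X$ is a height. Let $I(n)$ be the image of $M(n)\cap X^+$ in $X^+/X$; it is a $k[\lambda]$-module. In (4), $\operatorname{ord}A$ is bounded below on $M(n)\cap X^+$, and $\operatorname{ord}A(c_i)\ge\operatorname{ord}A$. Hence $\ell(M(n)\cap X^+)$ and $\ell(M(n)\cap X)$ are fractional ideals of $O$, and
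$$I(n)/I(n+e_i)\cong\ell(M(n)\cap X^+)\big/\ell(M(n)\cap X).$$
This space has dimension $\kappa^i(n)\in\{0,1\}$, because $\varepsilon X^+\subset X$. On it $\lambda$ acts as $c_i\bmod\varepsilon$.

Both ideals are already attained on $H_d(n)$ for large $d$. The same isomorphism then gives $q(H_d(n))-q(H_d(n+e_i))=\kappa^i(n)$. Since $p-q=\dim H-2q$, property (A) yields
$$\Delta_is_X=2\kappa^i-1.\tag{7}$$

The residues of $c_i$ and $c_j$ differ. Count the eigenvalue $c_i\bmod\varepsilon$ of $\lambda$ on $I(n)/I(n+e_i+e_j)$ along the two paths around the face. This gives $\kappa^i(n)=\kappa^i(n+e_j)$, so $s_X$ is a height.

**Compatibility.** Suppose that $X$ has the cell $Y$ as parent. Multiplication by $\varepsilon$ maps $Y^+/Y$ isomorphically onto $Y/X$, and maps $H\cap Y^+$ into $H\cap Y$. Thus $q_X(H)\ge q_Y(H)$, and (A) gives $s_X\le s_Y$.

Suppose instead that $X\ne X'$ have the same parent. Their images in $X^+/\varepsilon X^+$ are different lines, so $p_X(H)+p_{X'}(H)\le\dim H$. The two values of $p-q$ therefore have sum at most zero. Choosing a large $d$ at which the first equals $s_X+1$, we get $s_X+s_{X'}<0$.

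Two cells are either nested or contained in distinct cells with a common parent. Hence any two of the $s_X$ are compatible.

**The orders.** If $s_X(n)>0$, then both $\xi(n)$ and $\xi(n+e_1)$ belong to $X$. By (5) and (6), this happens for only finitely many $X$.

Along an edge we have $\mathbf 1\{s\ge0,\ s_i\ge0\}=\chi(s)+\chi(s_i)$. By (5), (6) and (B), the function $\rho(\xi)+\sum_X\chi(s_X)$ therefore changes sign along every edge. It vanishes at the origin, so
$$\rho(\xi)=-\sum_X\chi(s_X).$$
Substitute this in (6) for the pair $\xi_i,\xi_j$, and use (2) and (5). We have proved the following.

**Theorem 1.** *For every solution of (1), the heights $s_X$ are pairwise compatible, only finitely many are positive at any site, and*
$$\operatorname{ord}(x_i-x_j)=\Delta_i\Delta_jf,\qquad f=\sum_X\varphi(s_X).\tag{8}$$
*The set $\{f>0\}$ is the disjoint union of the blocks of the cells of depth one.*

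Compatibility is essential to this statement. The function $\varphi(1-|n_1|-|n_2|)$ is the indicator of one site, so unrestricted sums would produce every $f\ge0$.

## 3. Discrete KdV Equation

Take a nowhere zero solution $u:\mathbb Z^2\to K$ of Hirota's equation [16]
$$u_{12}-u=\delta\left(\frac1{u_1}-\frac1{u_2}\right),\tag{9}$$
where $\delta$ is a unit. This is the equation of [3] after a linear change of lattice coordinates.

Equation (9) is the integrability condition for
$$x_1-x_2=u,\qquad x_{12}-x=\delta/u.$$
We thus obtain a solution of (1) with $c_1-c_2=\delta$, which we normalize by $x(e_1)=0$. Define $\tau$ by
$$u=\frac{\tau\tau_{12}}{\tau_1\tau_2},\qquad\tau=\varepsilon^f\ \text{ on the two axes}.$$
By (8), $\operatorname{ord}\tau=f$ everywhere.

Equation (9) says that $C=(u_1+\delta/u)\,\tau\tau_{11}/\tau_1^2$ is independent of $n_2$. This is the bilinear form of [3],
$$\tau\tau_{112}+\delta\tau_2\tau_{11}=C(n_1)\,\tau_1\tau_{12}.\tag{10}$$

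Call the face with lower left corner $n$ *regular* if $u(n)$ is a unit. Let $\mathcal R$ be an edge-connected set of regular faces, with the origin chosen so that it contains the face $0$.

By (3), the pairs of vectors $\xi$ on the four edges of a regular face span the same $R$-module. On the edge $(0,e_1)$ this module is $X_0$, so it is $X_0$ throughout $\mathcal R$. Property (C) gives $f(n)=0$ for $n\in\mathcal R$. If only finitely many faces are singular, we take for $\mathcal R$ the exterior of a large rectangle. This proves the next theorem.

**Theorem 2.** *Every nowhere zero solution of (9) has a τ function with values in $O$ which satisfies (10) and*
$$\operatorname{ord}\tau=\sum_X\varphi(s_X),$$
*with pairwise compatible heights. If the singularity is confined, meaning that $u$ is a unit outside a finite set, the sum can be taken finite with all blocks finite.*

By (2), each term contributes to $u$ a checkerboard of simple zeros and poles on the faces with $\sigma\ge0$. Here are some examples.

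* The height $1-|n_1|-|n_2|$ gives the pattern $\{0,\infty,\infty,0\}$ of [1, 3].
* The height $r-|n_1|-|n_2|$ gives a rhombus as in [10].
* The two heights $n_2-n_1$ and $n_2-n_1-1$ together give a diagonal of simple poles.
* The height $4-\bigl||n_1|-3\bigr|-\bigl||n_2|-3\bigr|$ gives a confined ring enclosing four regular faces. Section 6 shows that it occurs.

The taishi of [10] are the strips on which $uu_1+\delta$ or $uu_2-\delta$ vanishes modulo $\varepsilon$. We call $\mathcal R$ *free of taishi* if these expressions are units for all adjacent faces of $\mathcal R$, in the respective directions.

Suppose that $\mathcal R$ is free of taishi and meets every row and column. Let $Y$ be a cell of depth one, and let $\pi:X_0\to X_0/Y$ be the projection. For any given $n_1$, there is an $n_2$ such that the faces $n$ and $n+e_1$ lie in $\mathcal R$. Then $I(n)$ is generated by $\pi\xi,\pi\xi_1$, and $I(n+e_1)$ by $\pi\xi_1,\pi\xi_{11}$. By (3),
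$$\xi_{11}=(u_1+\delta/u)\,\xi_1+(\lambda-c_1)\xi,$$
and the first coefficient is a unit.

Assume that $\kappa^1(n)=0$. Then $\pi\xi\in I(n+e_1)$, so $(\lambda-c_1)\pi\xi\in I(n+2e_1)$. The displayed relation gives $\pi\xi_1\in I(n+2e_1)$, and hence $\kappa^1(n+e_1)=0$.

By (7), a downward step of the walk $a_Y$ is thus always followed by another. The same argument applies to $b_Y$, since $x_{22}-x=\delta/u-u_2$. Each walk is therefore of the form $\mathrm{const}-|t-t_0|$ or $\mathrm{const}\pm t$. We obtain a confinement theorem valid for all orders.

**Theorem 3.** *Suppose that some edge-connected set of regular faces, for example an initial staircase, meets every row and column and is free of taishi. Then the zeros of $\tau$ modulo $\varepsilon$ form a disjoint union of diamonds, right-angled wedges and half-planes, all bounded by diagonal lines. Every bounded one is a diamond*
$$d:=|n_1-m_1|+|n_2-m_2|<r,$$
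*on which $\operatorname{ord}\tau\ge\lceil(r-d)/2\rceil$.*

## 4. Discrete Potential mKdV Equation

Our next equation is
$$v_{12}(\mu v_1-v_2)=v(\mu v_2-v_1),\tag{11}$$
where $v$ is nowhere zero, and $\mu$ and $\mu^2-1$ are units. Put
$$(c_1,c_2,c_3)=(\mu^2,1,0),\qquad\delta=\mu^2-1,\qquad\psi=\mu^{n_1}v,\qquad u=\frac{\psi_1-\psi_2}{\psi}.$$
Then (11) reads $u\psi_{12}=c_1\psi_2-c_2\psi_1$. This forces $u\ne0$ and gives
$$\psi_{12}=(\delta/u)\psi_i-c_i\psi\qquad(i=1,2).$$
Consequently
$$u_{12}\psi_{12}=\psi_{112}-\psi_{122}=(\delta/u_1-\delta/u_2+u)\psi_{12},$$
so $u$ solves (9).

Take its potential $x$ and add a second layer by $x_3=x_1-\psi_1/\psi=x_2-\psi_2/\psi$. Substitution gives
$$x_{i3}-x=\frac{c_i\psi}{\psi_i},\qquad x_{13}-x_{23}=\frac{u\psi\psi_{12}}{\psi_1\psi_2},\qquad x_{123}-x_3=\frac{\delta\psi_1\psi_2}{u\psi\psi_{12}}.$$
Thus (1) holds on $\mathbb Z^2\times\{0,1\}$.

Conversely, take a solution of (1) on this set and put $y^i=x_i-x_3$. Equation (1) gives
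$$y^1(y^2)_1=\frac{c_1y^2-c_2y^1}{y^1-y^2}=y^2(y^1)_2.$$
So the system $\psi_i=y^i\psi$ is solvable, and it yields a solution of (11).

We apply Theorem 1, writing the heights as $s_X(n_1,n_2)+\theta_Xn_3$ with $\theta_X=\pm1$. Let $f$ and $g$ be the values of the sum in (8) on the lower and upper layer. The side faces give $\Delta_i\operatorname{ord}v=\Delta_i(g-f)$.

Let $F$ be the τ function of $u$, and put $G=vF/c$ with a constant $c$ chosen so that $\operatorname{ord}G=g$. The relations $\mu v_1-v_2=uv$ and $\mu v_2-v_1=uv_{12}$ become the bilinear equations of [3],
$$\mu G_1F_2-G_2F_1=GF_{12},\qquad\mu G_2F_1-G_1F_2=FG_{12}.\tag{12}$$

Suppose that $v$ is a unit at the four corners of a face. Then $\mu v_1-v_2$ and $\mu v_2-v_1$ have equal orders. They cannot both vanish modulo $\varepsilon$, so $u$ is a unit.

For a confined singularity we therefore have $f=0$ outside a finite set, as in Section 3. There $(\xi_3,\lambda\xi)$ is also a basis of $X_0$, so (C) gives $g=0$. We conclude as follows.

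**Theorem 4.** *Every nowhere zero solution of (11) is $v=cG/F$, where $F$ and $G$ take values in $O$, satisfy (12), and have*
$$\operatorname{ord}F=\sum_X\varphi(s_X),\qquad\operatorname{ord}G=\sum_X\varphi(s_X+\theta_X).$$
*The heights $s_X+\theta_Xn_3$ are pairwise compatible. In particular,*
$$\operatorname{ord}v=\operatorname{ord}c+\sum_X\theta_X\,\chi\bigl(\max(s_X,s_X+\theta_X)\bigr).$$
*If $v$ is a unit outside a finite set, the sums can be taken finite with all blocks finite.*

## 5. Discrete mKdV Equation

In our coordinates, the Tsujimoto–Hirota equation treated in [3] is
$$\frac{w_2(1+\beta w_{12})}{1+\alpha w_2}=\frac{w_1(1+\beta w)}{1+\alpha w_1}.$$
Assume that $\mu^2(1-\beta/\alpha)=1$, with $\alpha,\beta,\mu$ units. Assume also that $w$, $1+\alpha w$ and $1+\beta w$ are nowhere zero.

Put $y=\mu(1+\beta w)$ and $h(y)=(\mu y-1)/(\mu-y)$. The equation becomes $y_{12}h(y_1)=y\,h(y_2)$. This is the integrability condition for $v_2/v_1=y$ and $v_{12}/v=h(y)$, and the resulting $v$ solves (11). Hence
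$$\beta w=-\frac{GF_{12}}{\mu G_1F_2},\qquad1+\beta w=\frac{G_2F_1}{\mu G_1F_2},\qquad1+\alpha w=\frac{\alpha FG_{12}}{\beta\mu^2G_1F_2}.$$
Theorem 4 thus gives the orders at all four critical values $0,-1/\alpha,-1/\beta,\infty$, for every such solution.

## 6. Determinant Solution with a Prescribed Pattern

Let $K=\mathbb C((\varepsilon))$, let the $c_i$ be distinct complex numbers, and let $s$ be any height on $\Omega$. We shall solve (1) with
$$\operatorname{ord}(x_i-x_j)=\Delta_i\Delta_j\varphi(s).\tag{13}$$

If $s$ has no zero, it has constant sign. For $s<0$ take $x=\sum\gamma_in_i$ with $\gamma_i^2=c_i$. For $s>0$ multiply this solution by $\varepsilon^{(-1)^s}$ and use (2).

Otherwise translate so that $s=\sum a^i(n_i)$ with $a^i(0)=0$. Attach a complex number $y$ to each step of each walk, choosing these numbers algebraically independent over the field generated by the $c_i$. We first work in the orthant $n_i\ge0$.

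Write a polynomial in $z$ as $P(\lambda)+zQ(\lambda)$. Fix a direction $i$ and put $t=\lambda-c_i$. The successive steps of $a^i$ define linear functionals $\ell$ and update the pair $(P,Q)$:
$$\begin{aligned}
\text{down:}&\quad\ell=(P-yQ)(c_i),& P&\mapsto(P-yQ-\ell)/t,\\
\text{up:}&\quad\ell=(Q-\varepsilon yP)(c_i),& Q&\mapsto(Q-\varepsilon yP-\ell)/t.
\end{aligned}$$
The first $n_i$ functionals vanish exactly on the image of $K[\lambda]^2$ under the ordered product of the corresponding matrices
$$\begin{pmatrix}t&y\\0&1\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}1&0\\\varepsilon y&t\end{pmatrix}.$$

Let $M(n)$ be the common kernel of the $N$ functionals from all directions. It is a $K[\lambda]$-module, and
$$(\lambda-c_i)M(n)\subset M(n+e_i)\subset M(n).$$
Let $T(n)$ be the determinant of these functionals on $1,z,\dots,z^{N-1}$. We claim that
$$\operatorname{ord}T(n)=\varphi(s(n)).\tag{14}$$

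Let $U^i$ and $D^i$ count the upward and downward steps in direction $i$, and put $r=\lceil s(n)/2\rceil$. There are $\lceil N/2\rceil$ columns for $P$ and $\lfloor N/2\rfloor$ for $Q$, while
$$\sum U^i=\lfloor N/2\rfloor+r,\qquad\sum D^i=\lceil N/2\rceil-r.$$
The entries in an upward row and a $P$ column are divisible by $\varepsilon$. Hence $\varepsilon^{\max(r,0)}$ divides $T$. The coefficient of this power is a polynomial in the $y$'s, so it suffices to show that it is nonzero for one choice of them.

Suppose first that $r\ge0$. Since $r\le\max(s(n),0)$, we can write $r=\sum r^i$ with $0\le r^i\le\max(a^i(n_i),0)$. Whenever $r^i>0$, choose among the first $n_i$ steps an upward step starting at level $a^i(n_i)-r^i$, and give it $y=1$. Set all other $y$'s to zero.

A vector in the kernel then satisfies
$$t^{D^i}\mid P,\qquad t^{U^i}\mid Q-\varepsilon t^{U^i-D^i-r^i}P,$$
where the term containing $\varepsilon$ is omitted if $r^i=0$. It follows that $t^{U^i-r^i}\mid Q$ for each $i$. This gives $\lfloor N/2\rfloor$ zeros of $Q$, so $Q=0$. Then $t^{D^i+r^i}\mid P$, which gives $\lceil N/2\rceil$ zeros, so $P=0$.

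The specialized determinant is therefore nonzero. Its downward rows vanish in the $Q$ columns, so each nonzero term contains exactly $r$ factors of $\varepsilon$. This proves (14) for $r\ge0$.

If $r<0$, write $-r=\sum r^i$ with $0\le r^i\le\max(-a^i(n_i),0)$. Use instead a downward step starting at level $a^i(n_i)+r^i$. The same count, with $P$ and $Q$ exchanged, gives first $P=0$ and then $Q=0$. The specialized determinant is now a nonzero constant, and (14) is proved.

Since $T(n)\ne0$, the module $M(n)$ contains a unique polynomial
$$\xi=z^N+xz^{N-1}+\cdots$$
and no nonzero polynomial of lower degree. We put $x(0)=0$. Comparing degrees in $M(n)$ and $M(n+e_i)$ gives the two relations (3). Subtracting the two expressions for $\xi_{ij}$ gives (1).

Apply the next functional in direction $i$ to $\xi_i-\xi_j=(x_i-x_j)\xi$. By Cramer's rule, its values on $\xi_i,\xi_j,\xi$ are $0$, $\pm T_{ij}/T_j$ and $\pm T_i/T$. Hence
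$$x_i-x_j=\pm\frac{TT_{ij}}{T_iT_j},$$
and (13) follows from (14).

In the other orthants we repeat the construction, following each walk away from $0$. The values agree on the coordinate hyperplanes, since there they involve no step in the normal direction. Reflecting a face preserves (1) and changes the sign of both sides of (13). Together with Sections 3 and 4, this proves the converse statement.

**Theorem 5.** *Over $\mathbb C((\varepsilon))$, with complex parameters, every height $s$ on $\mathbb Z^2$ is realized. Equation (9) has a solution with $\operatorname{ord}u=\Delta_1\Delta_2\varphi(s)$. For either sign, equation (11) has a solution with $\operatorname{ord}v=\pm\chi(s)$. These singularities are confined when the block of $s$ is finite.*

## 7. Algebraic Solution of the Discrete KdV Equation

The staircase Schur functions, which underlie the algebraic solutions in [3], give diamonds of every size without taishi. Let $S$ be the Schur function of the partition $\varrho=(r,r-1,\dots,1)$. It depends only on the odd power sums [17]. Evaluate it at the power sums
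$$t_m=n_1\gamma_1^{-m}+n_2\gamma_2^{-m}+\varepsilon\,\mathbf 1\{m=1\},$$
with $\gamma_1/\gamma_2$ transcendental.

Schur functions solve the discrete KP equation [3, 18]. Taking its third parameter opposite to the first gives
$$(\gamma_1-\gamma_2)SS_{112}+(\gamma_1+\gamma_2)S_2S_{11}=2\gamma_1S_1S_{12}.$$
Thus $\tau=(\gamma_1-\gamma_2)^{n_1n_2}S$ solves (10) with $\delta=\gamma_1^2-\gamma_2^2$ and $C=2\gamma_1$. Since $C$ is a unit, $uu_1+\delta$ is a unit away from the zeros of $\tau$. By symmetry, so is $uu_2-\delta$.

At $\varepsilon=0$, the odd power sums are those of $d=|n_1|+|n_2|$ numbers, namely $|n_i|$ copies of $\operatorname{sgn}(n_i)/\gamma_i$. The skew expansion [17] writes $S$ as a sum over $\nu\subset\varrho$. Each term is the Schur polynomial of $\nu$ in these numbers, times a positive multiple of $\varepsilon^{|\varrho|-|\nu|}$.

By transcendence, this Schur polynomial is nonzero exactly when $\nu$ has at most $d$ rows. The largest such $\nu$ consists of the first $d$ rows of $\varrho$. With $j=\max(r-d,0)$, we obtain
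$$\operatorname{ord}\tau=\frac{j(j+1)}2=\varphi(r-d)+2\sum_{i=1}^{r-1}\varphi(r-i-d).$$
The singularity is a superposition of $2r-1$ nested elementary diamonds.

## 8. Conclusion

For the discrete KdV and mKdV equations, the isolated zero assumed in [3] is the smallest case of a general law. Every singularity, confined or not, is a compatible sum of elementary patterns, and every elementary pattern occurs.

We have not determined which compatible families can occur together in one solution. The discrete Toda and hungry Lotka–Volterra equations of [3] are also not treated. The latter has a linear problem of higher rank, to which the two-letter argument of Section 2 does not apply.
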